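\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ups}{\Upsilon}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp genus bounds for the torsion order and the Upsilon invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every $g\geq 1$, a knot of genus $g$ whose knot Floer homology has torsion order $2g$ and whose Upsilon invariant has a singularity at $t=1/g$. Both values are the extreme ones allowed by the genus. To obtain these knots, we show that a single untwisted satellite operation can make any Seifert surface quasipositive. As an application, the genus filtration of the group of $\nu^+$-classes of knots grows at every step.
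\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we study how far the genus of a knot restricts two invariants of its knot Floer complex, the torsion order~\cite{AE,JMZ} and the function $\Ups$~\cite{OSS}. The complex of a knot of genus $g$ lives in Alexander gradings between $-g$ and $g$, so none of its arrows is longer than $2g$. This remark bounds the torsion order by $2g$, and it forbids singularities of $\Ups$ before $t=1/g$. It also underlies the concordance genus bounds of Hom~\cite{Hom1}, Livingston~\cite{Li2}, Wang~\cite{Wa}, and Dai, Hom, Stoffregen and Truong~\cite{DHST}, the last of whom ask whether theirs is sharp. The familiar examples use only half of the available range. For instance the torus knot $T_{p,q}$, $1<p<q$, has torsion order $p-1\leq g$. Many other knots of large torsion order are known~\cite{HKP,HT,CZZ}, but we have not found in the literature one whose torsion order exceeds its genus. So one may suspect that a factor of two can be gained, as it is in the inequality $V_0\leq\lceil g/2\rceil$ of~\cite{Ra}. We prove that this is not so, and that both bounds are attained in every genus. Our results stop short of the question of~\cite{DHST} in its original form (see remark~\ref{rem:limits}).

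The starting point is the observation of Rudolph~\cite{Ru1} that a Seifert surface can be made quasipositive, without changing its Seifert form, by tying knots into its bands. We show that one companion knot can serve all the bands at once. Legendrian satellites, which were used to estimate $\tau$ in~\cite{CFHH}, are the tool for this. The whole modification then amounts to surgery on a single curve, which bounds a surface of genus one. Such a surgery lowers correction terms by at most two, whereas ours raises $\tau$ from $-g$ to $g$. These two facts together force the complex to have very long arrows.

We fix some notation before stating the results. Knots are smooth and oriented, $O$ is the unknot, $-K$ is the reverse of the mirror image of $K$, and $\FF=\ZZ/2\ZZ$. The knot Floer complex~\cite{OS3} is regarded, as in~\cite{JMZ}, as a free complex $C(K)$ over $\FF[U,V]$ with a bigrading $(\gr_U,\gr_V)$, in which $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$. The Alexander grading is $A=(\gr_U-\gr_V)/2$. For $K\subset S^3$ the $\FF[U]$-module
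$$
 \HFK^-(K)=H_*(C(K)/V)
$$
has rank one, and the largest Alexander grading of a non-torsion element is $-\tau(K)$. The torsion order $\Ord(K)$ is the least $m\geq0$ such that $U^m$ kills the torsion submodule. A summand $\FF[U]/(U^m)$ comes from two generators of $\widehat{\HFK}(K)$ whose Alexander gradings differ by $m$. Hence
\begin{equation}
\label{eqn:ord}
 \Ord(K)\leq 2g(K).
\end{equation}
Our first result is that~\eqref{eqn:ord} cannot be improved, whatever the Seifert form may be.

\begin{thm}
\label{thm:0}
Let $g\geq1$ and let $\theta$ be any Seifert matrix of size $2g$. Then there is a strongly quasipositive knot $K\subset S^3$ of genus $g$, with Seifert matrix $\theta$, such that $\Ord(K)=2g$.
\end{thm}

We turn to concordance. The invariant $\Ups$ is a homomorphism from the concordance group to the piecewise linear functions on $[0,2]$. We write $\Delta\Ups'_K(t)$ for the jump of the slope at $t$, and use the following properties.

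\begin{prop}[{\cite[propositions 1.6, 1.7 and theorem 1.13]{OSS}}]
\label{prop:ups}
Let $K$ be a knot of genus at most $g$. Then $\Ups_K(0)=0$, the slope of $\Ups_K$ at $0$ is $-\tau(K)$, and all its slopes lie in $[-g,g]$. Moreover $\frac t2\,\Delta\Ups'_K(t)\in\ZZ$ for every $t\in(0,2)$. \hfill $\Box$
\end{prop}

So a singularity at $t=2/k$, with $k$ an integer, forces the genus to be at least $\lceil k/2\rceil$ (compare~\cite[theorem 10.1]{Li2}). This is sharp for every $k$.

\begin{thm}
\label{thm:A}
Let $k\geq2$ and $g=\lceil k/2\rceil$. There is a knot $K_k\subset S^3$ of genus $g$ and Alexander polynomial one, with $\Ord(K_k)\geq k$, such that
$$
 \Ups_{K_k}(t)=\max\{(g-k)t,\ gt-2\},\qquad 0\leq t\leq1 .
$$
In particular $\Ord(K_{2g})=2g$ and $\Ups_{K_{2g}}(t)=|gt-1|-1$ on $[0,1]$.
\end{thm}

Two knots are $\nu^+$-equivalent if their complexes become homotopy equivalent after adding summands which are acyclic once $UV$ is inverted. Concordant knots are $\nu^+$-equivalent, the equivalence classes form a quotient of the concordance group, and $\tau$, $\Ups$ and $V_0$ only depend on the class~\cite{Hom2,Sa}. The torsion order is not a concordance invariant, but for our knots almost all of it survives.

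\begin{thm}
\label{thm:B}
Every knot $K'$ which is $\nu^+$-equivalent to $K_k$ has $\Ord(K')\geq k-1$. Thus, for every $g\geq1$, there is a knot of genus $g$ whose whole concordance class has torsion order at least $2g-1$.
\end{thm}

\begin{defn}[\cite{Wa,Sa}]
Let $\cG_g$ be the subgroup of the concordance group generated by the knots of genus at most $g$, and let $\cG_g^+$ be its image in the group of $\nu^+$-classes.
\end{defn}

Sato~\cite{Sa} proved that $\cG_1^+\cong\ZZ$. The obstructions of Wang~\cite{Wa} show that no $\cG_g$ contains all topologically slice knots. To separate two consecutive terms with $\Ups$, one needs knots which attain the genus bound, and theorem~\ref{thm:A} provides them.

\begin{thm}
\label{thm:C}
For every $g\geq2$, the knots $K_{2g-1}$ and $K_{2g}$ are a basis of a direct summand $\ZZ^2$ of $\cG_g^+/\cG_{g-1}^+$. In particular these knots, which have genus $g$ and Alexander polynomial one, are not $\nu^+$-equivalent to any connected sum of knots of smaller genus.
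\end{thm}

\begin{rem}
\label{rem:limits}
The bound of~\cite[theorem 1.14]{DHST} is $N(K)\leq2g_c(K)$, where $g_c$ is the concordance genus and $N(K)$ is the largest $j$ for which their homomorphism $\varphi_j$ does not vanish on $K$. One has $N(K)\leq\Ord(K')$ for every $K'$ concordant to $K$. Theorem~\ref{thm:B} shows that the factor $2$ is optimal for the minimum of these torsion orders. We do not compute $\varphi_j(K_k)$, so the question for $N$ itself remains open. Nor do we treat the singularities of $\Ups$ at $2p/k$ with $p>1$.
\end{rem}

Here are two consequences. The torsion order is at most the unknotting number~\cite{AE} and less than the bridge index~\cite{JMZ}. So every knot concordant to $K_{2g}$ has unknotting number at least $2g-1$ and bridge index at least $2g$. Next, consider the genus one knot $K_2$. It is $\nu^+$-equivalent to the trefoil by~\cite{Sa}, but its complex has an arrow joining the two extreme Alexander gradings. Hence the complex of a genus one knot need not be the sum of a staircase and squares of side one, as it is for alternating knots.

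In section~\ref{sec:patterns} we construct the patterns, and compute $\tau$ of their satellites. In section~\ref{sec:correction} we bound from below the correction terms of these satellites, and relate the bound to the torsion order. In section~\ref{sec:torsion} we compare two surgery triangles to show that a jump of $\tau$ under one twist produces torsion, of order at least the size of the jump, after a second twist. The main results are deduced in section~\ref{sec:proofs}.

\section{Quasipositive surfaces in the solid torus}
\label{sec:patterns}

Let $M=S^1\times\RR^2$, with coordinates $x\in\RR/2\pi\ZZ$ and $y,z\in\RR$. We give it the contact structure $\ker(dz-y\,dx)$ and the orientation $dx\wedge dy\wedge dz$. For a knot $J\subset S^3$, let $f_J:M\to S^3$ be an orientation preserving embedding onto a tubular neighbourhood of $J$, taking the circles $S^1\times\{\mathrm{pt}\}$ to Seifert longitudes. For a compact subset $X\subset M$ we write $X(J)=f_J(X)$. So if $P\subset M$ is a knot, then $P(J)$ is the untwisted satellite with pattern $P$. The linking number $\lk(a(J),b(J))$ of disjoint curves $a,b\subset M$ does not depend on $J$. Hence neither does the Seifert form of $F(J)$, for an oriented surface $F\subset M$.

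We say that $J$ is \emph{admissible} if it has a Legendrian representative with $\tb=0$ in the standard contact $S^3$. In this case the contact framing is the Seifert framing. By the neighbourhood theorem for Legendrian knots and the contact dilations $(x,y,z)\mapsto(x,\varepsilon y,\varepsilon z)$, we may then take $f_J$ to be a contact embedding on any given compact set.

The ribbon $R(\Gamma)$ of a Legendrian graph $\Gamma$ is a thin oriented surface with spine $\Gamma$, tangent to the contact planes along $\Gamma$. We need three facts about quasipositive surfaces.
\begin{enumerate}
\item[(Q1)] The ribbon of a Legendrian graph in the standard contact $S^3$ is quasipositive~\cite{BI}.
\item[(Q2)] A $\pi_1$-injective subsurface of a quasipositive surface is quasipositive~\cite{Ru2}.
\item[(Q3)] If a knot $K$ bounds a quasipositive surface of genus $g$, that is, $K$ is strongly quasipositive, then $\tau(K)=g(K)=g$~\cite{Li1}.
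\end{enumerate}
The framing of an annulus in $S^3$ is the linking number of its core with the normal push-off. By a positive twist in a band we mean a full twist which raises the framing by one.

For $j=1,2,\ldots$, consider the closed curve
$$
 \omega_j(s)=\bigl(2s,\ \tfrac12\cos s,\ 3j+\sin s\bigr)\in M,\qquad s\in\RR/2\pi\ZZ .
$$

\begin{lem}
\label{lem:omega}
The curves $\omega_j$ are Legendrian. Any finitely many of the $\omega_j(O)$ form an unlink, and each annulus $R(\omega_j)(O)$ has framing $+1$.
\end{lem}

\begin{proof}
Along $\omega_j$ we have $dz=\cos s\,ds=y\,dx$. Choose $f_O$ so that the annuli $\{z=c\}$ lie in the horizontal planes of height $c$ in $\RR^3$. The curve $\omega_j$ goes twice around $M$, and the point $(y,z)$ turns once counterclockwise as it does so. So the vertical projection of $\omega_j(O)$ is the closure of the braid with two strands and one positive crossing. This is an unknot, and different $\omega_j(O)$ are separated by horizontal planes. The field $\partial_z$ is transverse to the contact planes, so the framing of the ribbon is the writhe of the projection, which is $+1$.
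\end{proof}

The annuli of lemma~\ref{lem:omega} are unknotted and positively framed when the companion is $O$, and yet they are Legendrian ribbons when the companion is admissible. We use them to supply the twists that an arbitrary surface needs.

\begin{prop}
\label{prop:pattern}
Let $S\subset S^3$ be a Seifert surface of genus $g\geq1$ for a knot. There are surfaces $S_0,S_1,\ldots,S_{2g}\subset M$, each of them a disc with $2g$ bands, such that
\begin{enumerate}
\item $S_k(O)$ is isotopic to $S$, for all $k$;
\item $S_0$ lies in a ball, and $S_k$ coincides with $S_{k-1}$ outside the $k$-th band;
\item $S_{2g}(J)$ is quasipositive for every admissible knot $J$.
\end{enumerate}
In particular all the $S_k(J)$ have the same Seifert form as $S$.
\end{prop}

\begin{proof}
Present $S$ as a disc with $2g$ bands, whose spine $\Gamma$ has one vertex and edges $e_1,\ldots,e_{2g}$. After an isotopy, $S$ lies in the standard contact $\RR^3$, the graph $\Gamma$ is Legendrian, and $S$ agrees with $R(\Gamma)$ near the vertex. Then $S$ is obtained from $R(\Gamma)$ by inserting $n_i$ positive twists in the $i$-th band, for some $n_i\in\ZZ$. Stabilizing $e_i$ lowers its contact framing by one, and so raises $n_i$ by one. Thus we may assume that all $n_i\geq0$. Put $n=\sum n_i$.

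By lemma~\ref{lem:omega}, the curves $\omega_1(O),\ldots,\omega_n(O)$ bound disjoint embedded discs $D_1,\ldots,D_n\subset S^3$. Take a Darboux ball in $M$ whose image under $f_O$ misses these discs. Shrink $\Gamma$ and $S$ into this ball by a contact dilation, and call $S_0$ the resulting copy of $S$.

Assign $n_i$ of the curves $\omega_j$ to the edge $e_i$, for each $i$. Join each $\omega_j$ to an interior point of its edge by an arc $\alpha_j\subset M$. We choose the arcs to be disjoint, and so that $\alpha_j(O)$ meets $\Gamma(O)\cup D_1\cup\dots\cup D_n$ only at its end points. This is possible because the complement of this set is connected, and a generic arc misses the circle $S^3\setminus f_O(M)$. We take the arcs Legendrian near their ends, and then make them Legendrian everywhere by a $C^0$-small isotopy fixed near the ends. We obtain a Legendrian graph
$$
 \Gamma'=\Gamma\cup\bigcup_j(\alpha_j\cup\omega_j)\subset M .
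$$
Inside $R(\Gamma')$, replace each $e_i$ by its band sum, along the arcs $\alpha_j$, with the curves $\omega_j$ assigned to it. Let $S_{2g}\subset R(\Gamma')$ be a regular neighbourhood of the resulting graph. Let $S_k$ consist of the common disc around the vertex, the first $k$ bands of $S_{2g}$, and the last $2g-k$ bands of $S_0$. If all bands are thin then $S_k$ is embedded, and (2) holds.

In $S_k(O)$, each of the first $k$ bands is a band of $R(\Gamma)(O)$ which has been slid over $n_i$ of the annuli $R(\omega_j)(O)$. The core of such an annulus bounds the disc $D_j$, and its framing is $+1$. So an isotopy supported near $\alpha_j(O)\cup D_j$ retracts the slide and leaves one positive twist in the band. These isotopies have disjoint supports, and each of them misses the other bands. The outcome is $S_0(O)$, which proves (1).

The retraction $\Gamma'\to\Gamma$ which collapses each $\alpha_j\cup\omega_j$ to a point induces an isomorphism $\pi_1(S_{2g})\to\pi_1(\Gamma)$. So $S_{2g}$ is $\pi_1$-injective in $R(\Gamma')$. If $J$ is admissible then $R(\Gamma')(J)$ is the ribbon of a Legendrian graph in $S^3$, and (3) follows from (Q1) and (Q2).
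\end{proof}

\begin{cor}
\label{cor:tau}
In proposition~\ref{prop:pattern}, put $P_k=\partial S_k$ and suppose that $\tau(\partial S)=-g$. Then for every admissible $J$,
$$
 \tau(P_k(J))=k-g,\qquad 0\leq k\leq2g .
$$
\end{cor}

\begin{proof}
Since $S_0$ lies in a ball, $P_0(J)$ is isotopic to $\partial S$, and has $\tau=-g$. By (Q3), $\tau(P_{2g}(J))=g$. Cutting the $k$-th band turns both $P_{k-1}(J)$ and $P_k(J)$ into the same link of two components. So these knots are joined by a cobordism of genus one, and their values of $\tau$ differ by at most one~\cite{OS2}. As the $2g$ differences add up to $2g$, each of them equals one.
\end{proof}

Our companions will be twist knots. Let $J(a,b)$ be the boundary of the plumbing of two unknotted annuli with framings $a$ and $b$. It is the unknot if $ab=0$. Put
$$
 J_n=J(-1,-n).
$$
Then $J_0=O$, $J_1$ is the right-handed trefoil, and $J_2$ is the positive knot $5_2$. Both $J_1$ and $J_2$ have Legendrian representatives with $\tb=1$, so they are admissible by stabilization.

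Let $\eta$ be a small circle around one band of the plumbing. Then $1/n$-surgery on $\eta$ lowers the framing of that band by $n$. Since $\eta$ has linking number zero with the knot, the surgery preserves its Seifert longitude. Therefore it also carries the satellites of the old knot to the corresponding satellites of the new one (compare~\cite[lemma 4]{Mc}).

\section{Satellites and correction terms}
\label{sec:correction}

For a knot $K\subset S^3$, the complex $U^{-1}C(K)$ is homotopy equivalent to $\FF[U^{\pm1},V]$, with generator in bidegree $(0,0)$. In particular the non-torsion classes of $\HFK^-(K)$ have $\gr_V=0$. We call a cycle \emph{essential} if its class is non-zero after inverting $UV$. Then $V_0(K)$ is the least $n$ such that $C(K)$ has an essential cycle of bidegree $(-2n,-2n)$, and the correction term of $+1$-surgery is $d(S^3_1(K))=-2V_0(K)$.

The number $\Ups_K(t)$ is the largest degree of a non-torsion class after the substitution $U=v^{2-t}$, $V=v^t$, where the degree is $(1-\frac t2)\gr_U+\frac t2\gr_V$. An essential cycle gives such a class, so
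\begin{equation}
\label{eqn:V0}
 \Ups_K(t)\geq-2V_0(K),\qquad 0\leq t\leq2 .
\end{equation}

The next lemma is the genus one case of a known inequality (see~\cite[section 9]{OS1} and~\cite{Ra}). We include the short proof.

\begin{lem}
\label{lem:d}
Let $\eta$ be a knot of genus at most one in an integral homology sphere $Y$, and let $Y_1$ be the result of $+1$-surgery on $\eta$. Then $d(Y_1)\geq d(Y)-2$.
\end{lem}

\begin{proof}
Let $C_s$ be the part of the complex of $\eta$ in Alexander grading $s$, regarded as a complex over $\FF[UV]$ graded by $\gr_U$. We may assume that all generators have $|A|\leq1$. Then setting $V=1$ identifies $C_1$ with $\CF^-(Y)$. So $C_1$ contains an essential cycle $w$ with $\gr_U(w)=d(Y)$. For a knot of genus at most one, the surgery formula~\cite{OS4} reduces to a graded isomorphism $\HF^-(Y_1)\cong H_*(C_0)$. The essential cycle $Uw\in C_0$ has degree $d(Y)-2$.
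\end{proof}

\begin{prop}
\label{prop:depth}
For any knot $P\subset M$ we have $V_0\bigl(P(J_2)\#-P(O)\bigr)\leq1$. Consequently
$$
 \Ups_{P(J_2)}(t)\geq\Ups_{P(O)}(t)-2,\qquad 0\leq t\leq2 .
$$
\end{prop}

\begin{proof}
Let $Q\subset M$ be obtained by tying $-P(O)$ into $P$ inside a small ball. Then $Q(O)$ is slice and $Q(J_2)=P(J_2)\#-P(O)$. Put $Y=S^3_1(Q(O))$, so that $d(Y)=0$.

Regard $O$ as $J(0,-2)$, and let $\eta$ be the circle around the first band. Then $+1$-surgery on $\eta$ turns $O$ into $J_2$, and $Q(O)$ into $Q(J_2)$. The circle $\eta$ bounds a disc meeting $O$ in two points of opposite signs. Tubing along an arc of $O$, we get a surface of genus one bounded by $\eta$ and disjoint from $f_O(M)$. This surface survives in $Y$, and $S^3_1(Q(J_2))$ is the $+1$-surgery on $\eta\subset Y$. By lemma~\ref{lem:d},
$$
 -2V_0(Q(J_2))=d\bigl(S^3_1(Q(J_2))\bigr)\geq-2 .
$$
The second assertion follows from~\eqref{eqn:V0} and the additivity of $\Ups$.
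\end{proof}

Proposition~\ref{prop:depth} holds however complicated the pattern is. We now see that a knot with small $V_0$ and large $\tau$ has large torsion order.

\begin{lem}
\label{lem:torsion}
If $V_0(K)\leq1$ then $\tau(K)\leq\Ord(K)+1$.
\end{lem}

\begin{proof}
Put $m=\Ord(K)$, and let $w\in C(K)$ be an essential cycle of bidegree $(-2,-2)$. Its class in $\HFK^-(K)$ is torsion, since $\gr_V(w)\neq0$. Hence
$$
 U^mw=\partial u+Vw'
$$
for some homogeneous $u,w'\in C(K)$. As $C(K)$ is free, $w'$ is a cycle. It is essential and has bidegree $(-2m-2,0)$. Therefore it generates $H_*(U^{-1}C(K))\cong\FF[U^{\pm1},V]$, and its reduction modulo $V$ is a non-torsion class of $\HFK^-(K)$. This class has Alexander grading $-m-1$, so $-\tau(K)\geq-m-1$.
\end{proof}

\section{Surgery triangles and torsion}
\label{sec:torsion}

Let $K\subset S^3$ be a knot, and let $\eta$ be a knot disjoint from a Seifert surface of $K$. For a slope $r$, let $H_r$ be the module $\HFK^-$ of $K$ in the surgered manifold $S^3_r(\eta)$, summed over all spin$^c$ structures. It has an Alexander grading defined by the Seifert surface, and its rank over $\FF[U]$ is $\dim\widehat{\HF}(S^3_r(\eta))$. The surgery triangles for the triads of slopes $(\infty,0,1)$ and $(0,\frac12,1)$ are exact sequences
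\begin{equation}
\label{eqn:t1}
 \cdots\longrightarrow H_\infty\stackrel{a}{\longrightarrow}H_0\longrightarrow H_1\longrightarrow H_\infty\longrightarrow\cdots
\end{equation}
and
\begin{equation}
\label{eqn:t2}
 \cdots\longrightarrow H_1\stackrel{e}{\longrightarrow}H_0\stackrel{b}{\longrightarrow}H_{1/2}\longrightarrow H_1\longrightarrow\cdots
\end{equation}
whose maps are $\FF[U]$-linear and preserve the Alexander grading. These are the filtered forms of the triangle of~\cite[theorem 8.2]{OS3}. Indeed the graded pieces of $\HFK^-$ are the homologies of the steps of the knot filtration of $\widehat{\CF}$, and $U$ is induced by the inclusions. They also follow from~\cite[sections 11.2 and 11.4]{LOT}.

\begin{prop}
\label{prop:twist}
Let $P\subset M$ be a knot bounding an oriented surface in $M$, and put $\tau_n=\tau(P(J_n))$. If $\tau_1>\tau_0$ and $\tau_2>\tau_0$ then
$$
 \Ord(P(J_2))\geq\tau_1-\tau_0 .
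$$
\end{prop}

\begin{proof}
Regard $O$ as $J(-1,0)$, and let $\eta$ be the circle around the second band. It is an unknot outside $f_O(M)$, so it misses a Seifert surface of $K=P(O)$. With the notation above,
$$
 H_\infty=\HFK^-(P(J_0)),\quad H_1=\HFK^-(P(J_1)),\quad H_{1/2}=\HFK^-(P(J_2)).
$$
These modules have rank one. The module $H_0$ has rank two, because $S^3_0(\eta)=S^1\times S^2$. So~\eqref{eqn:t1} becomes a short exact sequence after inverting $U$, and $a$ takes non-torsion elements to non-torsion elements.

Let $w\in H_\infty$ be a non-torsion element of Alexander grading $-\tau_0$, and put $m=\tau_1-\tau_0\geq1$. Then $U^{m-1}a(w)$ is a non-torsion element of $H_0$ of Alexander grading $1-\tau_1$. Every element of $H_1$ in this grading is torsion, so $U^{m-1}a(w)$ is not in the image of $e$. By~\eqref{eqn:t2},
$$
 U^{m-1}\,b(a(w))\neq0\quad\text{in }H_{1/2}.
$$
On the other hand $b(a(w))$ has Alexander grading $-\tau_0>-\tau_2$, so it is a torsion element. Its order is at least $m$.
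\end{proof}

\section{Proof of main results}
\label{sec:proofs}

\begin{proof}[Proof of theorem~\ref{thm:0}]
Let $F$ be a Seifert surface with Seifert matrix $\theta$. Applying proposition~\ref{prop:pattern} to the mirror image of $F$, with companion $J_1$, we get a quasipositive surface with the same Seifert form as that mirror image. Let $S$ be the mirror image of this surface. Then $S$ has Seifert matrix $\theta$, and $\tau(\partial S)=-g$ by (Q3).

Now apply proposition~\ref{prop:pattern} to $S$, and put $P=\partial S_{2g}$ and $K=P(J_2)$. The knot $K$ bounds the quasipositive surface $S_{2g}(J_2)$, so it has genus $g$ and Seifert matrix $\theta$. Moreover
$$
 \tau(P(J_0))=-g,\qquad \tau(P(J_1))=\tau(P(J_2))=g .
$$
Proposition~\ref{prop:twist} gives $\Ord(K)\geq2g$, and equality holds by~\eqref{eqn:ord}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It has genus one, Alexander polynomial one, unknotting number one, and $\tau(D)=1$ (see~\cite{Li1}). By proposition~\ref{prop:ups}, $\Ups_D$ has no singularities in $(0,1)$, so $\Ups_D(t)=-t$ on $[0,1]$. Let $L$ be the connected sum of $g$ copies of $-D$. Then
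$$
 \tau(L)=-g,\qquad \Ups_L(t)=gt\quad(0\leq t\leq1).
$$
Apply proposition~\ref{prop:pattern} to a Seifert surface of genus $g$ for $L$, and define
$$
 K_k=P_k(J_2),\qquad\text{where }P_k=\partial S_k .
$$
This knot bounds a surface of genus $g$ with the Seifert form of $L$, so its Alexander polynomial is one. We have $P_k(O)=L$, and $\tau(P_k(J_1))=\tau(K_k)=k-g$ by corollary~\ref{cor:tau}. So $\Ord(K_k)\geq k$ by proposition~\ref{prop:twist}. Then~\eqref{eqn:ord} shows that the genus of $K_k$ is exactly $g=\lceil k/2\rceil$.

The function $\Ups_{K_k}$ starts with slope $g-k$, and all its slopes lie in $[-g,g]$. So the jump at its first singularity $t_0$ has absolute value at most $\max\{k,2g-k\}=k$. Since $\frac{t_0}2$ times this jump is a non-zero integer, $t_0\geq2/k$. Hence $\Ups_{K_k}(t)=(g-k)t$ for $0\leq t\leq2/k$, and in particular
$$
 \Ups_{K_k}(2/k)=g\cdot\frac2k-2 .
$$
As the slopes are at most $g$, it follows that $\Ups_{K_k}(t)\leq gt-2$ for $t\geq2/k$. On the other hand, proposition~\ref{prop:depth} gives
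$$
 \Ups_{K_k}(t)\geq\Ups_L(t)-2=gt-2,\qquad 0\leq t\leq1 .
$$
So equality holds on $[2/k,1]$, which proves the formula.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
If $k=2$ then $\tau(K')=1$, so $K'$ is not the unknot and $\Ord(K')\geq1$. Suppose that $k\geq3$, and keep the notation of the previous proof. The knot $K'\#-L$ is $\nu^+$-equivalent to $K_k\#-L$. So it has $\tau=k$, and $V_0\leq1$ by proposition~\ref{prop:depth}. Lemma~\ref{lem:torsion} gives
$$
 \Ord(K'\#-L)\geq k-1\geq2 .
$$
By the K\"unneth formula, the torsion order of a connected sum is the maximum of the torsion orders of the summands~\cite{JMZ}. The knot $-L$ is a sum of copies of $D$, and $\Ord(D)\leq1$ because $D$ has unknotting number one~\cite{AE}. Therefore $\Ord(K')\geq k-1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
For $k\geq3$ put
$$
 \xi_k(K)=\frac1k\,\Delta\Ups'_K(2/k).
$$
By proposition~\ref{prop:ups}, this defines a homomorphism from the group of $\nu^+$-classes to $\ZZ$. If $K$ has genus at most $g-1$ and $k\geq2g-1$, then $|\xi_k(K)|\leq(2g-2)/k<1$, so $\xi_k(K)=0$. Thus we have a homomorphism
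$$
 (\xi_{2g-1},\xi_{2g}):\cG_g^+/\cG_{g-1}^+\longrightarrow\ZZ^2 .
$$
By theorem~\ref{thm:A}, for $k=2g-1$ and $k=2g$ the knot $K_k$ lies in $\cG_g$. The only singularity of $\Ups_{K_k}$ in $(0,1)$ is at $2/k$, where the slope jumps by $k$. So $K_{2g-1}$ and $K_{2g}$ are sent to the standard basis of $\ZZ^2$, and they define a splitting of the homomorphism.
\end{proof}

\end{document}
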